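\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sq}{\operatorname{Sq}}

\title{Popular differences for squares beyond the sixth power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mandache and Berger says that the number of corners with a common side length that one can guarantee in a dense subset of the grid is governed by a variational problem, which comes from giving independent random labels to lines. We show that the corresponding statement for axis-parallel squares is false. Namely, random labels always leave a density of at least $\alpha^6$ of squares in a set of density $\alpha$, while there is an absolute constant $c>0$ such that, for all small $\alpha$ and all large $N$, some $A\subseteq[N]^2$ of density at least $\alpha$ satisfies
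\[
\max_{d\neq0}\ \#\{(x,y):(x,y),(x+d,y),(x,y+d),(x+d,y+d)\in A\}\leq\alpha^{6+c}N^2.
\]
This improves the bound $\alpha^{5-o(1)}N^2$ of Sah, Sawhney, and Zhao.
\end{abstract}

\maketitle

\section{Introduction}

The multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK78} implies that a dense subset of $[N]^k$ contains many homothetic copies of any fixed finite pattern. The total number of copies can be far smaller than in a random set of the same density, as Behrend's construction \cite{B46} already shows for three-term arithmetic progressions.

More can be said if one is allowed to choose the dilation factor. Answering a question of Bergelson, Host, and Kra \cite{BHK05}, Green \cite{G05} proved that every $A\subseteq[N]$ of density $\alpha$ has a popular difference, meaning some $d\neq0$ for which $A$ contains at least $(\alpha^3-o(1))N$ progressions $x,x+d,x+2d$. Green and Tao \cite{GT10} obtained the analogous result for four-term progressions.

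In two dimensions the random bound fails, but for corners $(x,y),(x+d,y),(x,y+d)$ the reason is well understood. Two vertices of a corner always lie on a common horizontal, vertical, or antidiagonal line. Mandache \cite{M21} gave independent random labels to these lines and let the three labels at a point determine the probability that it belongs to $A$. Let $m(\alpha)$ be the infimum of the densities of corners obtainable in this way from sets of density $\alpha$. Mandache showed over finite fields, and Berger \cite{B21} in the integers, that there is no further obstruction, in the sense that every set of density $\alpha$ has a nonzero difference whose density of corners is at least the convex minorant of $m$ at $\alpha$, up to $o(1)$. Fox, Sah, Sawhney, Stoner, and Zhao \cite{FSSSZ20} proved that $m(\alpha)=\alpha^{4-o(1)}$ as $\alpha\to0$.

The next pattern, singled out as an open case in \cite{FSSSZ20}, is the axis-parallel square. For a subset $A$ of $\ZZ^2$ or $\FF_q^2$, write
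\[
\Sq(A,d):=\#\{(x,y):(x,y),(x+d,y),(x,y+d),(x+d,y+d)\in A\}.
\]
Sah, Sawhney, and Zhao \cite{SSZ21} used random labels to find sets $A\subseteq[N]^2$ of density $\alpha$ with
\[
\max_{d\neq0}\Sq(A,d)\leq\alpha^{5-o(1)}N^2,
\]
and they raised the problem of improving this bound. To our knowledge, it has remained the best one in the literature.

We begin by determining a limit to what random labels can do for squares. There are now four relevant families of lines. Given a measurable $f:[0,1]^4\to[0,1]$ and a large prime $q$, choose independent uniform labels $X_u,Y_u,Z_u,W_u\in[0,1]$ for $u\in\FF_q$, and include $(x,y)\in\FF_q^2$ in $A$ with probability $f(X_x,Y_y,Z_{x+y},W_{x-y})$. The expected density of $A$ is $\EE f$ and, for every $d\neq0$, the expected value of $\Sq(A,d)/q^2$ is
\[
M(f):=\EE\, f(x_0,y_0,z_0,w_1)\,f(x_1,y_0,z_1,w_2)\,f(x_0,y_1,z_1,w_0)\,f(x_1,y_1,z_2,w_1),
\]
where the ten variables are independent and uniform in $[0,1]$.

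\begin{theorem}\label{thm:labels}
If $f:[0,1]^4\to[0,1]$ is measurable and $\EE f=\alpha$, then $M(f)\geq\alpha^6$.
\end{theorem}

Since $\alpha^6$ is convex, a Mandache--Berger theorem for squares would therefore give, in every set of density $\alpha$, a difference $d\neq 0$ with $\Sq(A,d)\geq(\alpha^6-o(1))N^2$. Our main result shows that there is no such theorem, and that the variational problem does not even predict the right power of $\alpha$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\alpha_0>0$ such that, for every $0<\alpha<\alpha_0$ and all $N$ sufficiently large in terms of $\alpha$, there is a set $A\subseteq[N]^2$ with $|A|\geq\alpha N^2$ and
\[
\max_{d\neq0}\Sq(A,d)\leq\alpha^{6+c}N^2.
\]
\end{theorem}

We do not determine the optimal exponent, and our value of $c$ is very small. Two ideas go into the construction. One is to label the diagonals and antidiagonals by quadratic phases, so that the labels met by a square in these two directions have the same second difference. When a square is forced to have constant labels in one direction, a Behrend set then forces the same in the other at almost no cost in density. The other idea is an edge-coloring, built from a tiling of $\RR^m$ by simplices, which has the same forcing property as the Ruzsa--Szemer\'edi graph \cite{RS78} used in \cite{SSZ21} but has fewer monochromatic four-cycles. It is this coloring that takes the exponent past $6$.

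Section~\ref{sec:prelim} collects notation and standard tools. Theorem~\ref{thm:labels} is proved in Section~\ref{sec:labels} and Theorem~\ref{thm:main} in Section~\ref{sec:main}; the two proofs are independent. Some remarks and questions appear in the last section.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We write $[N]=\{1,\dots,N\}$ and $\TT=\RR/\ZZ$. The letters $p$ and $q$ denote odd primes. Unless another distribution is specified, $\EE$ and $\PP$ refer to the uniform measure. For $v\in\RR^m$, $|v|$ is the Euclidean norm, and $B(R)$ is the closed ball of radius $R$ about the origin. The additive energy of a finite subset $K$ of an abelian group is
\[
E(K):=\#\{(g,g',h,h')\in K^4:g+g'=h+h'\}.
\]

\subsection{Progression-free sets and concentration}

We quote Behrend's theorem \cite{B46} and the bounded difference inequality \cite[Theorem 6.2]{BLM13}.

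\begin{lemma}[Behrend]\label{lem:behrend}
There is an absolute constant $C$ such that every $\FF_p$ has a subset $S$ with $|S|\geq p\exp(-C\sqrt{\log p})$ in which $s_0-2s_1+s_2=0$ only when $s_0=s_1=s_2$.
\end{lemma}

\begin{lemma}[Bounded differences]\label{lem:concentration}
Let $Z$ be a function of $n$ independent random variables that changes by at most $\delta$ when any one of them is changed. Then $\PP(|Z-\EE Z|\geq t)\leq2\exp(-2t^2/(n\delta^2))$ for all $t>0$.
\end{lemma}

\subsection{Quadratic phases}

Fix $k\geq1$. For a prime $q$, put $T=\lfloor q^{1/k}\rfloor$ and define $Q:\FF_q\to\TT^k$ by
\[
Q(u):=\Bigl(\frac{u^2}{q},\frac{Tu^2}{q},\dots,\frac{T^{k-1}u^2}{q}\Bigr).
\]
For all $u,d\in\FF_q$, we have
\begin{equation}\label{eq:second-difference}
Q(u)-2Q(u+d)+Q(u+2d)=2Q(d).
\end{equation}

\begin{lemma}\label{lem:equidistribution}
Let $I,I'\subseteq\TT^k$ be fixed boxes. As $q\to\infty$, uniformly in $d\in\FF_q\setminus\{0\}$,
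\[
\PP_{u\in\FF_q}\bigl(Q(u)\in I,\ Q(u+d)\in I'\bigr)=\operatorname{vol}(I)\operatorname{vol}(I')+o(1).
\]
\end{lemma}

\begin{proof}
Fix a nonzero $(\xi,\xi')\in\ZZ^k\times\ZZ^k$ and set $h=\sum_j\xi_jT^{j-1}$ and $h'=\sum_j\xi'_jT^{j-1}$. For large $q$, these integers are not both zero and are smaller than $q$ in absolute value. Since $d\neq0$, the polynomial $hu^2+h'(u+d)^2$ is then nonconstant over $\FF_q$. By orthogonality or the evaluation of Gauss sums,
\[
\bigl|\EE_u\exp\bigl(2\pi i(\xi\cdot Q(u)+\xi'\cdot Q(u+d))\bigr)\bigr|\leq q^{-1/2}.
\]
The lemma follows from Weyl's criterion, applied along an arbitrary sequence of pairs $(q,d)$.
\end{proof}

\subsection{Relative entropy}

In this subsection and in Section~\ref{sec:labels}, a density is a probability density on a unit cube which is bounded above and bounded away from zero. For a density $\mu$, let $\cD(\mu):=\int\mu\log\mu$. Jensen's inequality gives
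\begin{equation}\label{eq:jensen}
\log\int\Psi\geq\int\mu\log\Psi-\cD(\mu)
\end{equation}
for every positive function $\Psi$ that is bounded above and away from zero. In particular, $\cD(\mu)\geq0$.

\begin{lemma}\label{lem:doubling}
Let $\mu(s,t)$ be a density, where $s$ and $t$ are blocks of variables. There is a density $\mu'(s,t,t')$ whose $(s,t)$- and $(s,t')$-marginals both equal $\mu$ and which satisfies $\cD(\mu')\leq2\cD(\mu)$.
\end{lemma}

\begin{proof}
Let $\mu_1$ be the $s$-marginal of $\mu$ and take $\mu'(s,t,t')=\mu(s,t)\mu(s,t')/\mu_1(s)$. This has the required marginals, and $\cD(\mu')=2\cD(\mu)-\cD(\mu_1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:labels}}\label{sec:labels}

We use the entropy method for homomorphism inequalities, as in the work of Kopparty and Rossman \cite{KR11}. We first make the two diagonal labels conditionally independent and then duplicate the other two.

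\begin{proof}[Proof of Theorem \ref{thm:labels}]
Replacing $f$ by $\max(f,\varepsilon)$ and letting $\varepsilon\to0$, we may assume that $f/\alpha$ is a density. Let $g(x,y,w)$, $h(x,y,z)$, and $e(x,y)$ be its marginals in the indicated variables. Each of $z_0,z_2,w_0,w_2$ occurs only once in the definition of $M(f)$, so integrating them out gives
\[
M(f)=\alpha^4\int\Psi,\qquad
\Psi:=g(x_0,y_0,w)\,g(x_1,y_1,w)\,h(x_1,y_0,z)\,h(x_0,y_1,z).
\]

Consider the density $\mu(x,y,z,w):=g(x,y,w)h(x,y,z)/e(x,y)$. It also has the marginals $g$, $h$, and $e$, so
\begin{equation}\label{eq:mu-one}
\cD(\mu)=\cD(g)+\cD(h)-\cD(e)\leq\cD(g)+\cD(h).
\end{equation}
For the same reason, $\cD(\mu)=\int(f/\alpha)\log\mu$. Since $\int\mu=1$ and $f\leq1$, \eqref{eq:jensen} now yields
\begin{equation}\label{eq:mu-two}
\cD(\mu)\leq\cD(f/\alpha)\leq\log(1/\alpha).
\end{equation}

Apply Lemma~\ref{lem:doubling} twice, duplicating first $y$ and then $x$. We obtain a density $\nu$ in the variables $x_0,x_1,y_0,y_1,z,w$ such that $\cD(\nu)\leq4\cD(\mu)$ and each $(x_i,y_j,z,w)$-marginal is $\mu$. By \eqref{eq:jensen}, \eqref{eq:mu-one}, and \eqref{eq:mu-two},
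\[
\log\int\Psi\geq2\cD(g)+2\cD(h)-\cD(\nu)\geq-2\cD(\mu)\geq2\log\alpha.
\]
Hence $M(f)\geq\alpha^6$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We deduce Theorem~\ref{thm:main} from a statement about a finite model. Let $\Omega$ be a finite set and let $F:\Omega\times\Omega\times\FF_p^k\times\FF_p^k\to\{0,1\}$. For $\sigma\in\FF_p^k$, define
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda_\sigma(F):=\EE\,&F(X^0,Y^0,z^0,w^1)\,F(X^1,Y^0,z^1,w^2)\\
&\times F(X^0,Y^1,z^1,w^0)\,F(X^1,Y^1,z^2,w^1).
\end{split}
\end{equation}
Here $X^0,X^1,Y^0,Y^1\in\Omega$ and $z^0,z^1,w^0,w^1\in\FF_p^k$ are independent and uniform, while $z^2$ and $w^2$ are determined by
\begin{equation}\label{eq:link}
z^0-2z^1+z^2=w^0-2w^1+w^2=\sigma.
\end{equation}
The constraint \eqref{eq:link} is what distinguishes $\Lambda_\sigma$ from $M$.

\begin{proposition}\label{prop:model}
For every $\varepsilon>0$, there are an odd prime $p$ and a number $a\in(0,1)$ with the following property. For every $n\geq1$, there are a finite set $\Omega$ and a function $F:\Omega\times\Omega\times\FF_p^{2n}\times\FF_p^{2n}\to\{0,1\}$ such that
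\[
\EE F=a^n\qquad\text{and}\qquad\max_\sigma\Lambda_\sigma(F)\leq p\,(\varepsilon a^6)^n.
\]
\end{proposition}

We first show that this implies Theorem~\ref{thm:main}. We then construct the coloring described in the introduction and use it to prove the proposition.

\subsection{From the model to the grid}

The horizontal and vertical lines receive random labels, as in \cite{M21,SSZ21}, and the other lines are labeled by $Q$. Quadratic phases were brought into the study of popular differences by Ruzsa in his appendix to \cite{BHK05}. As in the construction of Conlon, Dong, and Hong \cite{CDH26} for three-term progressions, the count depends on $d$ through the second difference $2Q(d)$, and every value of this offset has to be controlled.

\begin{lemma}\label{lem:transfer}
Fix $F:\Omega\times\Omega\times\FF_p^k\times\FF_p^k\to\{0,1\}$. As $N\to\infty$, there are sets $A\subseteq[N]^2$ with
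\[
|A|\geq(16^{-k}\,\EE F-o(1))N^2\qquad\text{and}\qquad
\max_{d\neq0}\Sq(A,d)\leq\bigl(4\max_\sigma\Lambda_\sigma(F)+o(1)\bigr)N^2.
\]
\end{lemma}

\begin{proof}
Choose a prime $q\in[N,2N]$. For $z\in\FF_p^k$, let $I_z\subseteq\TT^k$ be the open box of side $1/(4p)$ centered at $z/p$. These boxes are disjoint. If $Q(u)\in I_z$, write $\pi(u)=z$; if $Q(u)$ lies in none of the boxes, leave $\pi(u)$ undefined. Choose independent uniform $X_u,Y_u\in\Omega$ for $u\in\FF_q$. Let $A'$ be the set of $(x,y)\in\FF_q^2$ for which $\pi(x+y)$ and $\pi(x-y)$ are defined and
\[
F\bigl(X_x,Y_y,\pi(x+y),\pi(x-y)\bigr)=1.
\]
When $(x,y)$ is uniform, $u=x+y$ and $v=x-y$ are independent and uniform. By Lemma~\ref{lem:equidistribution}, the expected density of $A'$ is therefore $16^{-k}\,\EE F+o(1)$.

Fix $d\neq0$ and suppose that the square with base point $(x,y)$ and difference $d$ lies in $A'$. Then
\[
z^j:=\pi(u+jd)\quad\text{and}\quad w^j:=\pi(v+(j-1)d)\qquad(j=0,1,2)
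\]
are all defined, and the product in \eqref{eq:Lambda} equals $1$ with $(X^0,X^1,Y^0,Y^1)=(X_x,X_{x+d},Y_y,Y_{y+d})$. By \eqref{eq:second-difference}, both $(z^0-2z^1+z^2)/p$ and $(w^0-2w^1+w^2)/p$ are at distance less than $1/(2p)$ from $2Q(d)$ in every coordinate. At most one point $\sigma/p$ with $\sigma\in\FF_p^k$ has this property. If there is none, then $\Sq(A',d)=0$. Otherwise \eqref{eq:link} holds, with $\sigma$ depending only on $d$.

By Lemma~\ref{lem:equidistribution}, each value of $(z^0,z^1,w^0,w^1)$ arises for a proportion $(4p)^{-4k}+o(1)$ of the pairs $(x,y)$, and this is at most $p^{-4k}$ for large $q$. For every $(x,y)$, the labels $X_x,X_{x+d},Y_y,Y_{y+d}$ are independent. Hence
\[
\EE\,\Sq(A',d)\leq q^2\max_\sigma\Lambda_\sigma(F).
\]
Changing one of the $2q$ labels changes each of $|A'|/q^2$ and $\Sq(A',d)/q^2$ by at most $2/q$. By Lemma~\ref{lem:concentration} and a union bound, we may fix the labels so that all of these quantities, for all $d\neq0$, are within $q^{-1/3}$ of their expectations.

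Finally, regard $[N]^2$ as a subset of $\FF_q^2$. Some translate of $A'$ meets it in a set $A$ with $|A|/N^2\geq|A'|/q^2$. We have $\Sq(A,d)\leq\Sq(A',d)$ for $0<|d|<N$ and $\Sq(A,d)=0$ for $|d|\geq N$. As $q^2\leq4N^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:model}]
Apply the proposition with $\varepsilon=\frac12\cdot256^{-6}$. Put $b=a/256$ and define $c>0$ by $b^{2c}=1/2$, so that $\varepsilon a^6=b^{6+2c}$. Given $\alpha<b$, choose $n\geq1$ with $b^{n+1}\leq\alpha<b^n$. For large $N$, Lemma~\ref{lem:transfer} with $k=2n$ gives a set $A$ of density at least $b^n-o(1)\geq\alpha$ such that
\[
\max_{d\neq0}\frac{\Sq(A,d)}{N^2}\leq4p\,b^{(6+2c)n}+o(1)\leq4p\,(\alpha/b)^{6+2c}+o(1).
\]
Since $p$ and $b$ are absolute constants, this is at most $\alpha^{6+c}$ when $\alpha$ is small and $N$ is large.
\end{proof}

\subsection{Preliminary results}

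The colorings we need are the following.

\begin{defn}[Rigid colorings]
Let $V$ be a finite set, let $G\subseteq V\times V$ be nonempty, and let $\chi:G\to[r]$. A \emph{rectangle} is a quadruple $(X^0,X^1,Y^0,Y^1)\in V^4$, with repetitions allowed, such that all four pairs $(X^i,Y^j)$ lie in $G$. It is \emph{monochromatic} if these pairs have the same color. We call $\chi$ \emph{rigid} if every rectangle with $\chi(X^0,Y^0)=\chi(X^1,Y^1)$ is monochromatic. We write
\[
\gamma:=\frac{|G|}{|V|^2}\qquad\text{and}\qquad\tau:=\frac{\#\{\text{monochromatic rectangles}\}}{|V|^4}.
\]
\end{defn}

The Ruzsa--Szemer\'edi partition into induced matchings is rigid and has $\gamma=r^{-o(1)}$ and $\tau=r^{-2-o(1)}$. Our aim is to make $\tau r^2/\gamma^6$ small. We will color a pair $(X,Y)$ of vectors by the tile containing $X+Y$ in a tiling of $\RR^m$, so that $\tau$ is controlled by the additive energy of a tile. Simplices make good tiles for this purpose; their unusual additive behavior is familiar from the work of Hennecart, Robert, and Yudin \cite{HRY99}. A whole simplex is not quite good enough for us, so we pass to a subset which favors points near the boundary. Let
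\[
J:=\int_0^1\bigl(u(1-u)\bigr)^{-1/4}\,du=\frac{\Gamma(3/4)^2}{\Gamma(3/2)}
\qquad\text{and}\qquad
\kappa:=\frac{(5/6)^5J^2}{\Gamma(5/6)^6}.
\]
From now on, asymptotic notation refers to $m\to\infty$.

\begin{lemma}\label{lem:simplex}
For every large $m$, there are an integer $L=(1+o(1))m^2$ and a nonempty set $K$ of vectors $(g_0,\dots,g_m)$ of positive integers with sum $L$ such that
\[
\frac{E(K)}{|K|^6}\leq e^{o(m)}\,\frac{\kappa^m}{(em)^{3m}}.
\]
\end{lemma}

\begin{proof}
Let $g_0,\dots,g_m$ be independent positive integers with
\[
\PP(g_i=j)=Z^{-1}j^{-1/6}e^{-5j/(6m)},
\]
where $Z$ is the normalizing constant. Comparing sums with gamma integrals, we find that
\[
Z=(1+o(1))\,\Gamma(5/6)\,(6m/5)^{5/6},\qquad\EE g_i=(1+o(1))m,\qquad\EE g_i^2=O(m^2).
\]
By Chebyshev's inequality, with probability at least $1/2$ the sum $\sum_ig_i$ lies within $O(m^{3/2})$ of its mean, which is $(1+o(1))m^2$. In that case $1\leq\prod_ig_i\leq(2m^2)^{m+1}$, so the product lies in one of $O(m\log m)$ dyadic intervals. Hence there are $L=(1+o(1))m^2$ and $P\geq1$ such that the set
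\[
K:=\Bigl\{g\in\ZZ_{>0}^{m+1}:\sum_ig_i=L,\ \ P\leq\prod_ig_i<2P\Bigr\}
\]
has probability at least $m^{-3}$. Each element of $K$ has probability at most $Z^{-(m+1)}P^{-1/6}e^{-5L/(6m)}$. Therefore,
\begin{equation}\label{eq:K-size}
|K|^6\geq e^{o(m)}\,P\,\bigl(\Gamma(5/6)^6\,(6em/5)^5\bigr)^m.
\end{equation}

To bound the energy, put $\varphi(j):=j^{-1/4}e^{-j/(2m)}$ for $j\geq1$. The function $u\mapsto(u(s-u))^{-1/4}$ is convex on $(0,s)$, so its value at an integer $j\in(0,s)$ is at most its integral over $[j-\frac12,j+\frac12]$. It follows that
\[
(\varphi*\varphi)(s):=\sum_{j=1}^{s-1}\varphi(j)\varphi(s-j)\leq Js^{1/2}e^{-s/(2m)},
\]
and so
\[
\sum_s(\varphi*\varphi)(s)^2\leq J^2\sum_{s\geq1}se^{-s/m}=\frac{J^2}{4\sinh^2(1/(2m))}\leq J^2m^2.
\]
Give each solution of $g+g'=h+h'$ in $\ZZ_{>0}^{m+1}$ the weight $\prod_i\varphi(g_i)\varphi(g'_i)\varphi(h_i)\varphi(h'_i)$. The total weight factors over the coordinates, so it is at most $(Jm)^{2(m+1)}$. Every solution in $K$ has weight at least $(2P)^{-1}e^{-2L/m}$. Thus
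\begin{equation}\label{eq:K-energy}
E(K)\leq2P\,e^{2L/m}(Jm)^{2(m+1)}=e^{o(m)}\,P\,(Jem)^{2m}.
\end{equation}
Dividing \eqref{eq:K-energy} by \eqref{eq:K-size} completes the proof.
\end{proof}

We now place a copy of $K$ in each simplex of Freudenthal's triangulation \cite{F42}. Rigidity will come from restricting to a level set of a convex function, as in Behrend's argument.

\begin{lemma}\label{lem:coloring}
For every large $m$, there is a rigid coloring with $r\geq3$, $\log r=O(m\log m)$, and
\[
\tau r^2\leq0.99^m\,\gamma^6.
\]
\end{lemma}

\begin{proof}
Take $L$ and $K$ from Lemma~\ref{lem:simplex}. Let $R=m^5$ and let $\omega$ be the volume of $B(R)\subseteq\RR^m$. We will use several times that changing a radius of order $R$ by $O(m^{5/2})$ changes the volume of the ball by a factor $1+o(1)$.

\smallskip
1. (\emph{The colors.}) For $v=(v_1,\dots,v_m)\in\RR^m$, set $v_0=0$, and consider the hyperplanes
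\begin{equation}\label{eq:hyperplanes}
v_i-v_j-sL=0\qquad(0\leq i<j\leq m,\ s\in\ZZ).
\end{equation}
Call the components of their complement \emph{cells}. A cell is specified by the integers $\lfloor v_i/L\rfloor$ together with the relative order of the remainders of $v_1,\dots,v_m$ modulo $L$. It is an open simplex of volume $L^m/m!$ and diameter at most $L\sqrt m$. The remainders cut $[0,L]$ into $m+1$ intervals, whose lengths, read from left to right, form the \emph{gap vector} of $v$. On each cell the gap vector is an injective affine function of $v$, and it maps the integer points of the cell onto the vectors of $m+1$ positive integers with sum $L$.

The colors are the cells contained in $B(\sqrt3R)$. Up to a null set they cover $B(\sqrt3R-L\sqrt m)$, so their number is
\begin{equation}\label{eq:r}
r=(1+o(1))\,3^{m/2}\omega\,\frac{m!}{L^m}=e^{o(m)}\,\frac{3^{m/2}\omega}{(em)^m}.
\end{equation}
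Since $(2R/\sqrt m)^m\leq\omega\leq(2R)^m$, we have $r\geq3$ and $\log r=O(m\log m)$. Let $U$ be the set of integer points in these cells whose gap vectors lie in $K$. Then $|U|=r|K|$.

\smallskip
2. (\emph{The graph.}) Let $V:=\ZZ^m\cap B\bigl(\sqrt2R(1+2/\sqrt m)\bigr)$, so that
\begin{equation}\label{eq:V}
|V|\leq e^{o(m)}\,2^{m/2}\omega,
\end{equation}
and let
\[
G_0:=\{(X,Y)\in V\times V:X+Y\in U,\ |X-Y|\leq\sqrt5R\}.
\]
Put $\Delta:=(5/4)^{m/2}\omega$. We claim that each $v\in U$ is the sum of between $\Delta/2$ and $2\Delta$ pairs in $G_0$. The upper bound holds because $X$ must be an integer point within distance $\sqrt5R/2$ of $v/2$.

For the lower bound, choose $y$ uniformly from the real ball $B(\sqrt5R/2-\sqrt m)$. By rotational symmetry, $\EE\langle v,y\rangle^2=|v|^2\,\EE|y|^2/m\leq4R^4/m$. So $|\langle v,y\rangle|\leq4R^2/\sqrt m$ with probability at least $3/4$, and for such $y$,
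\[
|v/2\pm y|^2\leq\tfrac34R^2+\tfrac54R^2+4R^2/\sqrt m\leq2R^2(1+1/\sqrt m)^2.
\]
Rounding $v/2+y$ to a nearest integer point $X$ moves it by at most $\sqrt m/2$, so $(X,v-X)\in G_0$. These $y$ fill a volume of at least $(3/4-o(1))\Delta$, and those giving any one $X$ fill a volume of at most $1$. This proves the claim, and in particular $|G_0|\geq r|K|\Delta/2$.

\smallskip
3. (\emph{Rigidity.}) Let $\mathcal H$ be the set of affine functions $v_i-v_j-sL$ in \eqref{eq:hyperplanes} with $|s|\leq4R$. The remaining hyperplanes do not meet $B(\sqrt3R)$. On $U$, the function
\[
\Phi(v):=\sum_{h\in\mathcal H}|h(v)|
\]
takes integer values of size $m^{O(1)}$. We may therefore choose $G\subseteq G_0$ on which $\Phi(X+Y)$ is constant and for which
\begin{equation}\label{eq:gamma}
\gamma\geq m^{-O(1)}\,\frac{r|K|\Delta}{|V|^2}.
\end{equation}
Let $\chi(X,Y)$ be the cell containing $X+Y$.

Given a rectangle, write $v^{ij}=X^i+Y^j$, so that $v^{00}+v^{11}=v^{10}+v^{01}$. Suppose that $v^{00}$ and $v^{11}$ lie in the same cell. For each $h\in\mathcal H$, the numbers $h(v^{00})$ and $h(v^{11})$ have the same sign, and hence
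\[
|h(v^{00})|+|h(v^{11})|=|h(v^{00})+h(v^{11})|=|h(v^{10})+h(v^{01})|\leq|h(v^{10})|+|h(v^{01})|.
\]
Since $\Phi$ takes the same value at all four points, equality holds for every $h$. The numbers $h(v^{10})$ and $h(v^{01})$ are nonzero, so both have the sign of their sum, which is the sign of $h(v^{00})$. Thus no hyperplane separates any two of the four points, and $\chi$ is rigid.

\smallskip
4. (\emph{Counting rectangles.}) A rectangle is determined by $X^0$ and the four sums $v^{ij}$. If it is monochromatic, the sums lie in one cell and their gap vectors form an additive quadruple in $K$. There are thus at most $rE(K)$ choices for the sums, and then at most $2\Delta$ choices for $X^0$. Hence $\tau\leq2rE(K)\Delta/|V|^4$. Combining this with \eqref{eq:gamma}, and then using \eqref{eq:r}, \eqref{eq:V}, and Lemma~\ref{lem:simplex}, we get
\[
\frac{\tau r^2}{\gamma^6}\leq e^{o(m)}\,\frac{|V|^8}{r^3\Delta^5}\cdot\frac{E(K)}{|K|^6}\leq e^{o(m)}(\lambda\kappa)^m,
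\qquad\text{where}\quad
\lambda:=\frac{2^4}{3^{3/2}(5/4)^{5/2}}=\frac{512}{75\sqrt{15}}.
\]
Note that the powers of $\omega$ and of $em$ have canceled.

It remains to evaluate the constants. We have $\lambda<1.763$. The standard values
\[
\Gamma(3/4)=1.22541\ldots,\qquad\Gamma(3/2)=0.88622\ldots,\qquad\Gamma(5/6)=1.12878\ldots
\]
give $J<1.695$ and $\kappa<(5/6)^5\cdot1.695^2/1.128^6<0.561$. Therefore $\lambda\kappa<1.763\cdot0.561<0.99$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}

We use $n$ copies of the coloring from Lemma~\ref{lem:coloring}. In each copy, a linear function of $w$ is required to equal the color, and rigidity then forces the same linear function to vanish at $\sigma$. With fixed linear functions, too much of the count would fall on a few values of $\sigma$. To prevent this, each copy selects the linear function used by the next.

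\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $(V,G,\chi)$ be given by Lemma~\ref{lem:coloring}. Choose a prime $p\in[r,2r]$ and regard the colors as distinct elements of $\FF_p$. Let $S\subseteq\FF_p$ be given by Lemma~\ref{lem:behrend}, and put
\[
\beta:=|S|/p\qquad\text{and}\qquad a:=\gamma\beta^2/p.
\]
Since $\log p=O(m\log m)$, we have $\beta^{-1}=e^{o(m)}$. We may therefore fix $m$ so large that
\begin{equation}\label{eq:one-copy}
\frac{\tau}{p^4}\leq\frac{4\tau r^2}{p^6}\leq4\cdot0.99^m\beta^{-12}a^6\leq\varepsilon a^6.
\end{equation}

Let $\Omega=V^n$. Write the coordinates of $z\in\FF_p^{2n}$ as $(z_1,\bar z_1,\dots,z_n,\bar z_n)$, and similarly for $w$ and $\sigma$. Define $t_i=t_i(z)\in\FF_p$ recursively by
\[
t_1:=0,\qquad t_{i+1}:=z_i+t_i\bar z_i\quad(1\leq i\leq n).
\]
Set $F(X,Y,z,w)=1$ if and only if, for every $i\in[n]$,
\begin{enumerate}
\item[(a)] $(X_i,Y_i)\in G$ and $w_i+t_i\bar w_i=\chi(X_i,Y_i)$;
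\item[(b)] $t_{i+1}\in S$ and $\bar z_i\in S$.
\end{enumerate}
Condition on all coordinates with index less than $i$, which fixes $t_i$. Then (a) and (b) are independent events of probabilities $\gamma/p$ and $\beta^2$. Hence $\EE F=a^n$.

Now fix $\sigma$ and suppose that the product in \eqref{eq:Lambda} equals $1$. We show by induction on $i$ that $t_i(z^0)=t_i(z^1)=t_i(z^2)$. This is clear for $i=1$. Suppose it holds for some $i\leq n$, call the common value $t_i$, and write $\ell_i(u):=u_i+t_i\bar u_i$ for $u\in\FF_p^{2n}$. The first and last factors in \eqref{eq:Lambda} both involve $w^1$, so (a) gives
\[
\chi(X^0_i,Y^0_i)=\ell_i(w^1)=\chi(X^1_i,Y^1_i).
\]
By rigidity, the rectangle $(X^0_i,X^1_i,Y^0_i,Y^1_i)$ is monochromatic. Applying (a) to the other two factors, we get $\ell_i(w^0)=\ell_i(w^1)=\ell_i(w^2)$. By \eqref{eq:link}, it follows that
\[
\ell_i(z^0)-2\ell_i(z^1)+\ell_i(z^2)=\ell_i(\sigma)=0.
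\]
The three values $\ell_i(z^j)=t_{i+1}(z^j)$ lie in $S$ by (b), so they are equal. This completes the induction. In the same way, if $\bar\sigma_i=0$, then \eqref{eq:link} and (b) give $\bar z^0_i=\bar z^1_i=\bar z^2_i$.

We now sum over the possible common sequences $(t_2,\dots,t_{n+1})\in\FF_p^n$. Fix one, so that each $\ell_i$ is a fixed linear function. We have shown that the product in \eqref{eq:Lambda} can equal $1$ with this sequence only if, for every $i\in[n]$,
\begin{enumerate}
\item[(i)] $(X^0_i,X^1_i,Y^0_i,Y^1_i)$ is a monochromatic rectangle, and $\ell_i(w^0)$ and $\ell_i(w^1)$ both equal its color;
\item[(ii)] $\ell_i(z^0)=\ell_i(z^1)=t_{i+1}$;
\item[(iii)] $\bar z^0_i=\bar z^1_i$ if $\bar\sigma_i=0$, and $\sigma_i+t_i\bar\sigma_i=0$ if $\bar\sigma_i\neq0$.
\end{enumerate}
The variables $\ell_i(w^j)$, $\ell_i(z^j)$, and $\bar z^j_i$, for $i\in[n]$ and $j\in\{0,1\}$, are uniform and are independent of each other and of $X^0,X^1,Y^0,Y^1$. So these $3n$ conditions are independent. Their probabilities are $\tau p^{-2}$, $p^{-2}$, and $\theta_i(t_i)$, respectively, where
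\[
\theta_i(t):=
\begin{cases}
1/p&\text{if }\bar\sigma_i=0,\\
1&\text{if }\bar\sigma_i\neq0\text{ and }t=-\sigma_i/\bar\sigma_i,\\
0&\text{otherwise}.
\end{cases}
\]
Whatever the value of $\sigma$, we have $\sum_{t\in\FF_p}\theta_i(t)=1$. Therefore,
\[
\Lambda_\sigma(F)\leq\Bigl(\frac{\tau}{p^4}\Bigr)^n\sum_{t_2,\dots,t_{n+1}\in\FF_p}\theta_1(0)\prod_{i=2}^n\theta_i(t_i)\leq p\Bigl(\frac{\tau}{p^4}\Bigr)^n.
\]
By \eqref{eq:one-copy}, this is at most $p(\varepsilon a^6)^n$, as required.
\end{proof}

\section{Concluding remarks}

\subsection*{Quantitative bounds}

We have not tried to optimize $c$. A better rigid coloring would improve it, but only up to a point. Applying the Cauchy--Schwarz inequality to each color class gives $\tau\geq\gamma^4/r^3$, so the quantity $\tau/p^4$ in \eqref{eq:one-copy} is always at least $a^7$. We do not know whether there are rigid colorings with $\gamma=r^{-o(1)}$ and $\tau=r^{-3+o(1)}$, which would give the exponent $7-o(1)$ in Theorem~\ref{thm:main}. We also stress that Theorem~\ref{thm:labels} concerns only sets built from independent labels and gives no lower bound for general sets.

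\subsection*{Other quadrilaterals}

By \cite[Proposition 2.2]{SSZ21}, applying an invertible rational affine map to a pattern costs only a constant factor in the density. Theorem~\ref{thm:main} therefore holds for every nondegenerate parallelogram in $\ZZ^2$, with any smaller value of $c$ and with $\alpha_0$ depending on the parallelogram. The bound $\alpha^{5-o(1)}$ of \cite{SSZ21} applies to all four-point patterns in strictly convex position. Our use of rectangles needs both pairs of opposite sides to be parallel, and we do not know whether the exponent exceeds $6$ for every such pattern.

\end{document}
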